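\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}{\langle\xi\rangle}
\newcommand{\dz}{\frac{dz}{(2\pi h)^d}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Wave packets and the equivariant spectral measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic expansion, due to Dryden, Guillemin and Sena-Dias, of the spectral measure of a torus-invariant semi-classical differential operator on functions of weight $\alpha/h$. The proof uses neither pseudodifferential operators nor the lemma of stationary phase. We write the spectral measure as an average over equivariant wave packets, and on each packet we replace the test function by its Taylor polynomial. A single computation then gives the contributions of the free and the exceptional orbits, to all orders.
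\end{abstract}

\maketitle

\section{Introduction}

How much analysis does it take to count the eigenfunctions of an invariant operator that have a given large weight? In \cite{DGS}, Dryden, Guillemin and Sena-Dias show that such a count has an asymptotic expansion governed by symplectic reduction, and they deduce several inverse spectral theorems from it. Our aim is to prove their expansion with little more than the formulas of Plancherel and Taylor.

Let a torus $\T=\T^m$ act effectively by isometries on a closed Riemannian manifold $X^n$, and put $d=n-m$. Write $V_\zeta$ for the vector field generated by $\zeta\in\R^m$. The moment map $\Phi:T^*X\to\R^m$ is given by $\Phi(x,\xi)\cdot\zeta=\xi(V_\zeta(x))$. Fix a regular value $\alpha$ of $\Phi$, and let $h\to0$ through values for which $\alpha/h\in\Z^m$. Set
\[
\chi(e^{i\theta})=e^{i\alpha\cdot\theta/h},\qquad
\cH=\{f\in L^2(X): f(tx)=\chi(t)f(x)\text{ for all }t\in\T\}.
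\]
Let $P$ be a $\T$-invariant self-adjoint semi-classical differential operator of order $r$. Thus locally $P=\sum_{|\beta|\le r}c_\beta(x,h)(hD)^\beta$, where $D=-i\partial$ and the $c_\beta$ are smooth up to $h=0$. Its leading symbol $p_0=\sum c_\beta(x,0)\xi^\beta$ descends to a function $p_\alpha$ on $(T^*X)_\alpha=\Phi^{-1}(\alpha)/\T$. Until \S\ref{sec:nonell} we take $P$ to be elliptic, meaning that $r\ge1$ and $|p_0|\ge c|\xi|^r$ for large $\xi$. If $\lambda_i$ are the eigenvalues of $P$ on $\cH$, counted with multiplicity, the equivariant spectral measure is
\[
\mu(\rho)=\sum_i\rho(\lambda_i),\qquad \rho\in C_0^\infty(\R).
\]
Here is the result in outline; Theorem \ref{main} is the full statement.

\begin{thm}[{\cite[Theorem 5.1]{DGS}}]\label{rough}
There are measures $\mu_{j,\ell}$ and $\mu_Y$ such that
\begin{align*}
\mu(\rho)\sim{}&(2\pi h)^{m-n}\sum_{j\ge0}h^j\sum_{\ell\le 2j}\mu_{j,\ell}(\rho^{(\ell)})\\
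&+\sum_{g\ne e,\,Y}\frac{(2\pi h)^{-k}\chi(g)^{-1}}{|\det(A-I)|}\bigl(\mu_Y(\rho)+O(h)\bigr).
\end{align*}
Here $Y$ runs over the components of the fixed point set of $g\in\T$ that contain a point with finite stabilizer, $k=\dim Y-m$, and $A$ is the action of $g$ normal to $Y$. The measures $\mu_{0,0}$ and $\mu_Y$ are the push-forwards by $p_\alpha$ of the symplectic volumes of $(T^*X)_\alpha$ and $(T^*Y)_\alpha$.
\end{thm}

The growth condition on $p_0$ in \cite{DGS} also admits non-elliptic operators, and for some of these the expansion is false. In \S\ref{sec:nonell} we give an example. We then prove the theorem without ellipticity, under a condition that is implicit in the original proof and is necessary for the formula we obtain.

Spectral asymptotics for a fixed representation go back to Br\"uning and Heintze \cite{BH} and Donnelly \cite{Do}. Guillemin and Uribe \cite{GU} studied rays of representations, and K\"uster and Ramacher \cite{KR} treat slowly growing ones. For later applications and variants of Theorem \ref{rough}, see \cite{DMS,GW1,GW2}. The only proof of the theorem that we know of is the original one. It quotes the pseudodifferential functional calculus \cite{DS,GS} for the Schwartz kernel of $\rho(P)$, integrates that kernel over $\T\times X$, and applies stationary phase separately to the free and the exceptional orbits.

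We never describe the operator $\rho(P)$. If $E_z$ is a wave packet of width $\sqrt h$ at a point $z$ of the reduced space, then differentiation shows that $(P-p_\alpha(z))^\ell E_z=O(h^{\ell/2})$. So on $E_z$ we may replace $\rho$ by its Taylor polynomial at $p_\alpha(z)$, and only differential operators remain. This also explains the range $\ell\le2j$, since each derivative of $\rho$ comes with a factor $\sqrt h$. Our packets are exactly equivariant, so there is no integral over $\T$. Besides calculus and the Fourier transform, we use only the slice theorem, the spectral theorem, and the fact that a self-adjoint elliptic operator on a closed manifold has discrete spectrum and smooth eigenfunctions.

The ingredients have a history. Wave packets are a standard route to Weyl's law (see \cite{Fr}). Combescure, Ralston and Robert \cite{CRR} use them, with the same scaling and a parity argument, to prove the Gutzwiller formula; their proof relies on both the functional calculus and stationary phase. Taylor expansion of a function of an operator about its value in a coherent state appears in work of Giesel and Thiemann on quantum gravity \cite{GT}; see also \cite{LL}. Lemma \ref{ibp} is the usual elliptic estimate, and the averaging in Lemma \ref{sing} is taken from \cite[Lemma 2.3]{DGS}. What we contribute is the way these are combined.

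In \S\ref{sec:red} we describe the reduced spaces in a slice. In \S\ref{sec:packets} we construct the packets and carry out the Taylor expansion. Section \ref{sec:count} shows that a compact family of packets suffices, and \S\ref{sec:exp} completes the proof. Section \ref{sec:nonell} treats non-elliptic operators.

\section{The reduced cotangent space in a slice}\label{sec:red}

Let $X_0\subset X$ be the open set of points with finite stabilizer. The regularity of $\alpha$ is used only through the following fact.

\begin{lemma}\label{sing}
If $x\notin X_0$, there is a $\zeta\in\R^m$ with $V_\zeta(x)=0$ and $\alpha\cdot\zeta=1$. In particular $\Phi^{-1}(\alpha)\subset T^*X_0$.
\end{lemma}

\begin{proof}
Otherwise $\alpha$ annihilates the kernel of $\zeta\mapsto V_\zeta(x)$, so it lies in the image of the transposed map $\Phi|_{T_x^*X}$. Averaging a preimage over the stabilizer of $x$, we get a point of $\Phi^{-1}(\alpha)$ fixed by this stabilizer. For $\zeta\ne0$ in the kernel, the Hamiltonian vector field of $\Phi\cdot\zeta$ vanishes at that point. Hence $d\Phi$ is not onto there, a contradiction.
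\end{proof}

Now let $x\in X_0$ have stabilizer $\Gamma$. The slice theorem \cite[Appendix B]{GGK} provides a ball $B\subset\R^d$ about $0$, on which $\Gamma$ acts orthogonally, and a $\Gamma$-equivariant embedding $B\subset X$ with the following property. The map $(t,u)\mapsto tu$ is a covering of an open set $U\ni x$ by $\T\times B$, whose deck transformations are $(t,u)\mapsto(tg^{-1},gu)$, $g\in\Gamma$. We call $U$ a \emph{tube}. On $T^*(\T\times B)$ the moment map is the variable dual to the angles on $\T$. So the part of $(T^*X)_\alpha$ over $U$ is $T^*B/\Gamma$, with its standard symplectic form. In this chart we write $z=(x,\xi)$ for a point and $p(z)$ for $p_\alpha$.

A \emph{sector} is a pair $(g,Y)$, where $g\in\T$ and $Y$ is a component of the fixed point set of $g$ that meets $X_0$. As $X$ is compact, there are finitely many. Identifying $T^*Y$ with the $g$-fixed covectors, we regard $(T^*Y)_\alpha$ as a subset of $(T^*X)_\alpha$. A point $tu\in U$ is fixed by $g$ exactly when $g\in\Gamma$ and $u$ lies in the fixed ball $B^g$. The sectors meeting $U$ therefore correspond to the elements $g\in\Gamma$, and $(T^*Y)_\alpha$ has the chart $T^*B^g/\Gamma$, where $\dim B^g=k=\dim Y-m$. Its symplectic volume $\nu_Y$ is understood in the orbifold sense: integration over this chart is $|\Gamma|^{-1}$ times Lebesgue integration over $T^*B^g$.

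Finally, fix a locally finite family of smooth real invariant functions $\varphi_s$ on $X_0$, each compactly supported in a tube, with $\sum_s\varphi_s^2=1$.

\section{Quantum reduction and wave packets}\label{sec:packets}

In this section we fix one function $\varphi=\varphi_s$ and its tube. The Riemannian volume lifts to $w(u)\,dt\,du$ on $\T\times B$, where $dt$ has total mass one. Define $S:\cH\to L^2(B)$ by $Sf=(w/|\Gamma|)^{1/2}f|_B$, and let $J=S^*$.

\begin{lemma}\label{reduce}
We have $\|Sf\|=\|f\|_{L^2(U)}$ and $J^*J=\Pi$, where
\[
\Pi F=\frac1{|\Gamma|}\sum_{g\in\Gamma}\chi(g)^{-1}F\circ g .
\]
There is a semi-classical differential operator $L$ on $B$, of order $r$ and with leading symbol $p$, such that $SP=LS$ on smooth functions and $PJ=JL$ on $C_0^\infty(B)$.
\end{lemma}

\begin{proof}
A function $f\in\cH$ lifts to $\chi(t)f(u)$. This gives the norm of $Sf$, and shows that the range of $S$ consists of the $F$ with $F\circ g=\chi(g)F$ for all $g\in\Gamma$. Thus $S$ is a partial isometry and $SS^*=\Pi$. Moreover $JF$ is the element of $\cH$ supported in $U$ with $SJF=\Pi F$, so it is smooth if $F\in C_0^\infty(B)$.

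The lift of $P$ to $\T\times B$ is formally self-adjoint, and its coefficients do not depend on $t=e^{i\theta}$. To obtain $L$, replace $hD_\theta$ by $\alpha$ and conjugate by $w^{1/2}$. Then $L$ is formally self-adjoint on $L^2(B)$ and $SP=LS$. Taking adjoints gives $PJ=JL$.
\end{proof}

Put $\e=\sqrt h$. Choose a real even function $\psi\in C_0^\infty(\R^d)$, supported in $|y|\le1$, with $\int\psi^2=1$. For $z=(x,\xi)$ define a unitary operator on $L^2(\R^d)$ by
\[
(W_za)(u)=\e^{-d/2}\,a\Bigl(\frac{u-x}{\e}\Bigr)e^{iu\cdot\xi/h}.
\]
Our wave packets are
\[
E_z=JW_za_0\in\cH,\qquad a_0(z,\e,y)=\varphi(x+\e y)\psi(y),
\]
where $W_z$ acts in the variable $y$. They satisfy $\|E_z\|\le1$. For small $\e$, they vanish unless $x$ lies in a fixed compact set $K\subset B$.

\begin{lemma}\label{parseval}
For $f\in\cH$ we have $\displaystyle\int|\langle f,E_z\rangle|^2\dz=\|\varphi f\|^2$.
\end{lemma}

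\begin{proof}
Since $\langle f,E_z\rangle=\langle\varphi Sf,W_z\psi\rangle$, Plancherel's formula in $\xi$ turns the left side into $\iint|\varphi Sf|^2(u)\,\e^{-d}\psi((u-x)/\e)^2\,du\,dx=\|\varphi Sf\|^2$.
\end{proof}

\begin{lemma}\label{moments}
For each $\ell\ge0$,
\[
(P-p(z))^\ell E_z=\e^\ell JW_za_\ell,
\]
where $a_\ell(z,\e,y)$ is smooth for $\e$ in a neighborhood of $0$ and is supported in $x\in K$, $|y|\le1$. The function $\e^\ell a_\ell$ is invariant under $(\e,y)\mapsto(-\e,-y)$.
\end{lemma}

\begin{proof}
If $L=\sum l_\beta(u,h)(hD)^\beta$, then
\[
W_z^{-1}LW_z=\sum l_\beta(x+\e y,\e^2)(\xi+\e D_y)^\beta .
\]
At $\e=0$ the right side is $p(z)$. So it equals $p(z)+\e M$, where $M$ is a differential operator in $y$ with coefficients smooth in $(z,\e,y)$. Take $a_\ell=M^\ell a_0$. Both $\e M$ and $a_0$ have the stated symmetry.
\end{proof}

The next statement takes the place of the functional calculus.

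\begin{prop}\label{taylor}
Given $\rho\in C_0^\infty(\R)$ and $N\ge1$, let
\begin{equation}\label{a}
a(z,\e,y)=\sum_{\ell<2N}\frac{\e^\ell}{\ell!}\,\rho^{(\ell)}(p(z))\,a_\ell(z,\e,y).
\end{equation}
Then $\langle\rho(P)E_z,E_z\rangle=\langle\Pi W_za,W_za_0\rangle+O(h^N)$, uniformly for bounded $\xi$.
\end{prop}

\begin{proof}
Let $\tau$ be the Taylor polynomial of $\rho$ at $p(z)$ of degree $2N-1$. Then $|\rho(\lambda)-\tau(\lambda)|\le C(\lambda-p(z))^{2N}$ for all real $\lambda$. By the spectral theorem and Lemma \ref{moments},
\[
|\langle\rho(P)E_z,E_z\rangle-\langle\tau(P)E_z,E_z\rangle|\le C\|(P-p(z))^NE_z\|^2=O(h^N).
\]
Finally, $\tau(P)E_z=JW_za$ and $J^*J=\Pi$.
\end{proof}

\section{Localizing equivariant eigenfunctions}\label{sec:count}

We must discard the packets with large $\xi$ and those near $X\setminus X_0$. One integration by parts handles both. Write $\jb=(1+|\xi|^2)^{1/2}$.

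\begin{lemma}\label{ibp}
Let $Q$ be a semi-classical differential operator of order $\kappa$ on an open subset of a Euclidean space. Suppose that its leading symbol is at least $c\jb^\kappa$ in modulus on $K\times\Xi$, where $K$ is compact and $c>0$. Let $QF=0$ and $\|F\|_{L^2(K)}=O(1)$. If $\sigma$ is supported in $K$ and $\partial^\beta\sigma=O(\e^{-|\beta|})$ for all $\beta$, then for every $N$
\[
\langle F,\sigma e^{iu\cdot\xi/h}\rangle=O(h^N\jb^{-N}),\qquad \xi\in\Xi.
\]
The constants depend only on the bounds assumed and on bounds for the derivatives of the coefficients of $Q$.
\end{lemma}

\begin{proof}
Let $q(u,\xi,h)$ be the full symbol of the formal adjoint $Q^*$. For small $h$ we have $|q|\ge\frac c2\jb^\kappa$ on $K\times\Xi$. By Leibniz's rule,
\[
Q^*\Bigl(\frac\sigma q\,e^{iu\cdot\xi/h}\Bigr)
=e^{iu\cdot\xi/h}\sum_\beta\frac{\partial_\xi^\beta q}{\beta!}(hD)^\beta\frac\sigma q
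=e^{iu\cdot\xi/h}\Bigl(\sigma-\frac{\e}{\jb}\,\sigma_1\Bigr),
\]
where $\sigma_1$ collects the terms with $\beta\ne0$. In these terms $\partial_\xi^\beta q=O(\jb^{\kappa-1})$ and $1/q=O(\jb^{-\kappa})$, together with all $u$-derivatives, and each $hD$ gains a factor $\e$. So $\sigma_1$ satisfies the same hypotheses as $\sigma$, uniformly in $\xi$. The left side is orthogonal to $F$, whence $\langle F,\sigma e^{iu\cdot\xi/h}\rangle=\e\jb^{-1}\langle F,\sigma_1e^{iu\cdot\xi/h}\rangle$. Now iterate.
\end{proof}

Given a finite set $\cS$ of indices and $R>0$, let $Z$ be the disjoint union of the sets $K_s\times\{|\xi|\le R\}$, $s\in\cS$. The mass of $f\in\cH$ missed by the packets in $Z$ is
\[
\delta(f)=\|f\|^2-\int_Z|\langle f,E_z\rangle|^2\dz .
\]
By Lemma \ref{parseval},
\begin{equation}\label{delta}
\delta(f)=\int_X\Bigl(1-\sum_{s\in\cS}\varphi_s^2\Bigr)|f|^2+\sum_{s\in\cS}\int_{|\xi|>R}|\langle f,E_z\rangle|^2\dz .
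\end{equation}
Thus $0\le\delta(f)\le\|f\|^2$, and $\delta$ decreases as $Z$ grows.

\begin{prop}\label{loc}
Let $\cI$ be a compact interval. If $Z$ is large enough, then $\delta(f)=O(h^\infty)$ uniformly over the unit eigenfunctions $f\in\cH$ of $P$ with eigenvalue $\lambda\in\cI$.
\end{prop}

\begin{proof}
Take coordinates near a point $x_0\notin X_0$, and let $\zeta$ be as in Lemma \ref{sing}. Both $P-\lambda$ and $-ihV_\zeta-1$ annihilate $f$. Lemma \ref{ibp} applies to the first for $|\xi|\ge R_0$, with $R_0$ large. Since $V_\zeta(x_0)=0$, it applies to the second for $|\xi|\le R_0$ in a small neighborhood of $x_0$. For a fixed cutoff $\sigma$ supported there, we have thus bounded the Fourier transform of $\sigma f$ at all frequencies, and Plancherel's formula gives $\|\sigma f\|=O(h^\infty)$.

By compactness, $\|f\|_{L^2(\Omega)}=O(h^\infty)$ for some open set $\Omega\supset X\setminus X_0$. Let $\cS$ contain the finitely many $s$ for which $\supp\varphi_s\not\subset\Omega$. Then the first term of \eqref{delta} is $O(h^\infty)$. For large $R$ so is the second, by Lemma \ref{ibp} with $Q=L-\lambda$, $F=Sf$ and $\sigma(u)=\varphi_s(u)\psi((u-x)/\e)$.
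\end{proof}

\begin{cor}\label{trace}
The operator $P$ on $\cH$ has $O(h^{-d})$ eigenvalues in $\cI$. If $\supp\rho\subset\cI$ and $Z$ is large enough, then
\[
\mu(\rho)=\int_Z\langle\rho(P)E_z,E_z\rangle\dz+O(h^\infty).
\]
\end{cor}

\begin{proof}
Let $f_i$ be orthonormal eigenfunctions with $\lambda_i\in\cI$. Sum the inequalities $1-\delta(f_i)\ge\frac12$ over $i$. By Bessel's inequality, the number of the $f_i$ is at most $2(2\pi h)^{-d}\operatorname{vol}Z$. The difference between $\mu(\rho)$ and the integral is $\sum\rho(\lambda_i)\delta(f_i)$, which is therefore $O(h^\infty)$.
\end{proof}

\section{Expansion of the spectral measure}\label{sec:exp}

We recall the data attached to a sector $(g,Y)$.
\begin{itemize}
\item The reduced space $(T^*Y)_\alpha$ has dimension $2k$, where $k=\dim Y-m$. It carries the volume $\nu_Y$ and the function $p_\alpha$.
\item The map $A$ is the action of $g$ on the normal spaces of $Y$. Its eigenvalues are roots of unity other than $1$, so $|\det(A-I)|$ is a nonzero constant. For $g=e$ we have $k=d$, and the empty determinant is $1$.
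\end{itemize}

\begin{thm}\label{main}
For each sector there are smooth functions $b_{j,\ell}^{g,Y}$ on $(T^*Y)_\alpha$, with $b_{0,0}^{g,Y}=1$, such that for all $\rho\in C_0^\infty(\R)$ and all $N\ge1$,
\begin{equation}\label{expansion}
\mu(\rho)=\sum_{(g,Y)}\frac{(2\pi h)^{-k}\chi(g)^{-1}}{|\det(A-I)|}\sum_{j<N}h^j\sum_{\ell\le2j}\int b_{j,\ell}^{g,Y}\,\rho^{(\ell)}(p_\alpha)\,d\nu_Y+O(h^{N-d}).
\end{equation}
\end{thm}

The sectors with $g=e$ give the first line of Theorem \ref{rough}, with $\mu_{j,\ell}=(p_\alpha)_*(b_{j,\ell}\nu_X)$. The other sectors give the second line.

\begin{proof}
Let $\supp\rho\subset\cI$. The set $\Phi^{-1}(\alpha)\cap p_0^{-1}(\cI)$ is compact and lies over $X_0$. Enlarge $\cS$ so that the remaining $\varphi_s$ vanish near its projection. Then enlarge $R$ so that, for each $s\in\cS$, the amplitude \eqref{a} vanishes for $z\notin Z$. By Corollary \ref{trace} and Proposition \ref{taylor},
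\begin{equation}\label{sum}
\mu(\rho)=\sum_{s\in\cS}\frac1{|\Gamma_s|}\sum_{g\in\Gamma_s}\chi(g)^{-1}\,T_{s,g}+O(h^{N-d}),
\end{equation}
where $T_{s,g}$ is the integral of $\langle(W_za)\circ g,W_za_0\rangle$. That is,
\[
T_{s,g}=\iint a\Bigl(z,\e,\frac{gu-x}\e\Bigr)\,a_0\Bigl(z,\e,\frac{u-x}\e\Bigr)\,e^{i(gu-u)\cdot\xi/h}\,\frac{du}{\e^d}\,\dz .
\]

Split $\R^d=\R^k\oplus\R^{d-k}$ so that $g=I\oplus A$, and mark the two components of a vector by primes and double primes. Keep $z'=(x',\xi')$, and replace $(u,x'',\xi'')$ by
\[
y=\frac{u-x}\e\in\R^d,\qquad v=\frac{gu-u}\e\in\R^{d-k},\qquad \eta=\frac{\xi''}\e\in\R^{d-k}.
\]
This linear substitution has $du\,dx''\,d\xi''=\e^dh^{d-k}|\det(A-I)|^{-1}dy\,dv\,d\eta$, and it removes $h$ from the exponent. We get
\begin{gather*}
T_{s,g}=\frac{(2\pi h)^{-k}}{|\det(A-I)|}\int G(z',\e)\,dz',\\
G(z',\e)=(2\pi)^{k-d}\int\Bigl(\iint a(z,\e,y+v)\,a_0(z,\e,y)\,e^{iv\cdot\eta}\,dy\,dv\Bigr)d\eta,
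\end{gather*}
where now $z'$ is unchanged and $z''=\e\bigl((A-I)^{-1}v-y'',\,\eta\bigr)$. When $k=d$ the variables $v$ and $\eta$ are absent.

The function $G$ is smooth near $\e=0$ and compactly supported in $z'$. Indeed, the product $a\,a_0$ is supported where $z'$ is bounded, $|y|\le1$ and $|v|\le2$. Its derivatives of order $j$ in $\e$, and of any order in $z'$ and $v$, are $O(\langle\eta\rangle^j)$. The inner integral is a Fourier transform in $v$, so it decays rapidly in $\eta$, as do its derivatives in $z'$ and $\e$.

Moreover $G$ is even in $\e$, because by Lemma \ref{moments} the integrand is unchanged when $\e,y,v,\eta$ all change sign. So Taylor's formula in $\e$ gives
\[
G(z',\e)=\sum_{j<N}h^j\sum_{\ell\le2j}b_{j,\ell}(z')\,\rho^{(\ell)}(p(z'))+O(h^N).
\]
Here $\ell\le 2j$ because $\rho^{(\ell)}$ carries the factor $\e^\ell$ in \eqref{a}, and each further derivative of $\rho$ uses up one derivative in $\e$. The functions $b_{j,\ell}$ are smooth, are supported over $\supp\varphi_s$, and depend on neither $\rho$ nor $N$. At $\e=0$, Fourier inversion sets $v=0$, so
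\[
G(z',0)=\rho(p(z'))\,\varphi_s(x')^2\int\psi(y)^2\,dy .
\]
Thus $b_{0,0}=\varphi_s^2$.

Averaging $b_{j,\ell}$ over $\Gamma_s$ does not change its integral against $\rho^{(\ell)}(p)$, and makes it a smooth function on $(T^*Y)_\alpha$ for the sector determined by $g$. Let $b_{j,\ell}^{g,Y}$ be the locally finite sum of these functions over all $s$. Then $b_{0,0}^{g,Y}=\sum\varphi_s^2=1$. The indices $s\notin\cS$ contribute nothing to the integrals in \eqref{expansion}. Since $|\Gamma_s|^{-1}dz'=d\nu_Y$, formula \eqref{sum} becomes \eqref{expansion}.
\end{proof}

Our exponent $k$ is the one that occurs in the proof in \cite{DGS}, but the inequality $k\ge m$ stated there should read $k\ge0$. An example confirms this, as well as the normalization of $\nu_Y$. Let $X$ be the flat Klein bottle $(\R/2\pi\Z)^2/\{(u,\theta)\sim(-u,\theta+\pi)\}$, with the circle translating $\theta$. For $P=h^2\Delta$ and $\alpha=1$, the eigenfunctions are $e^{i\theta/h}\cos ju$ or $e^{i\theta/h}\sin ju$, according as $1/h$ is even or odd. Hence
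\[
\mu(\rho)=\tfrac12\sum_{j\in\Z}\rho(1+h^2j^2)+\tfrac12(-1)^{1/h}\rho(1).
\]
The last term comes from the circles $u=0$ and $u=\pi$. Each has $k=0$, $|\det(A-I)|=2$, and $\nu_Y$ of mass $\frac12$.

The proof also covers $P=h^2\Delta+V$ on $\R^n$, with a linear action and $V\to\infty$ at infinity. We need only add a neighborhood of infinity to the set $\Omega$ in Proposition \ref{loc}. To do so, iterate the inequality $\int(V-\lambda)\sigma^2|f|^2\le h^2\int|d\sigma|^2|f|^2$ with nested real cutoffs $\sigma$ that equal $1$ near infinity and are supported where $V\ge\max\cI+1$. The inequality itself comes from pairing $(P-\lambda)f=0$ with $\sigma^2f$.

\section{Non-elliptic operators}\label{sec:nonell}

In \cite{DGS} it is assumed only that $|p_0|\ge c|\xi|^\kappa+o(|\xi|^\kappa)$ for some $0\le\kappa\le r$, and that $p_0^{-1}(\cI)$ is compact for an interval $\cI$ containing $\supp\rho$. For $\kappa<r$ this is not enough. Let the circle rotate the second factor of the flat torus $(\R/2\pi\Z)^2$, let $\alpha=1$, and take
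\[
P=h^2\Delta-h(h^2\Delta)^2 .
\]
Then $p_0=|\xi|^2$ and $p_\alpha\ge1$, so every term of the expansion vanishes when $\rho$ is supported in $(-1,1)$. But if $1/h=j^2+1$ with $j\in\Z$, then $e^{i(j\theta_1+\theta_2)/h}$ lies in $\cH$ and is annihilated by $P$. For these $h$ we have $\mu(\rho)\ge\rho(0)$ whenever $\rho\ge0$.

What fails here is that the eigenfunctions should oscillate at frequency $O(1/h)$. Precisely, we need a constant $\Lambda$ such that
\begin{equation}\label{freq}
\bigl\|1_{(\Lambda,\infty)}(h^2\Delta)\,1_{\cI}(P)\bigr\|_{\cH\to\cH}=O(h^\infty).
\end{equation}
This holds whenever the kernel expansion quoted in \cite[Lemma 5.2]{DGS} is valid for a function $\rho_1$ equal to $1$ on $\cI$. For then $1_\cI(P)=\rho_1(P)1_\cI(P)$, and $\rho_1(P)$ is microlocalized in a compact subset of $T^*X$. So the following result covers every operator to which the original argument applies.

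\begin{thm}\label{nonell}
Let $P$ be an invariant self-adjoint semi-classical differential operator, not necessarily elliptic, and let $\cI$ be a compact interval with $p_0^{-1}(\cI)$ compact. If \eqref{freq} holds, then so does \eqref{expansion} for every $\rho$ supported in $\cI$.
\end{thm}

\begin{proof}
Ellipticity was used only for the discreteness of the spectrum in $\cI$ and for Proposition \ref{loc}. By \eqref{freq}, for small $h$ the finite rank projection $1_{[0,\Lambda]}(h^2\Delta)$ is injective on $1_\cI(P)\cH$. So this space is finite dimensional. Up to $O(h^\infty)$, a unit vector $f$ in it is a combination, with coefficients of modulus at most $1$, of the $O(h^{-d})$ eigenfunctions of $h^2\Delta$ in $\cH$ with eigenvalue at most $\Lambda$. Now $\sqrt\delta$ is a seminorm bounded by the $L^2$ norm, and its definition does not involve $P$. Proposition \ref{loc} for $h^2\Delta$ therefore gives $\delta(f)=O(h^\infty)$.
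\end{proof}

Condition \eqref{freq} is also necessary, up to shrinking $\cI$. Suppose that \eqref{expansion} holds, with the coefficients constructed above, for some $\rho\ge0$ that is supported in $\cI$ and equals $1$ on an interval $\cI'$. The integral in Corollary \ref{trace} has the same expansion, so $\sum\rho(\lambda_i)\delta(f_i)=O(h^\infty)$. Hence $\delta(f)=O(h^\infty)$ for unit vectors $f\in1_{\cI'}(P)\cH$. Since the form $\delta$ lies between $0$ and $1$, this gives
\[
f=\int_Z\langle f,E_z\rangle E_z\dz+O(h^\infty).
\]
For large $\Lambda$, Lemma \ref{moments} for $h^2\Delta$ and Chebyshev's inequality show that $1_{(\Lambda,\infty)}(h^2\Delta)E_z=O(h^\infty)$ uniformly on $Z$. Thus \eqref{freq} holds for $\cI'$.

\end{document}
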